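\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=0.97in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\textnormal{dist}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Sinh-Gordon equation at all critical parameters]{The sinh-Gordon equation and Toda systems\\ at all critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sinh-Gordon equation
\[
-\Delta_gu=\rho_1\left(\frac{h_1e^u}{\int_{\Sigma}h_1e^udV_g}-1\right)-\rho_2\left(\frac{h_2e^{-u}}{\int_{\Sigma}h_2e^{-u}dV_g}-1\right)
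\]
on a closed surface when one or both parameters are arbitrary multiples of $8\pi$. We show that the Ding-Jost-Li-Wang curvature quantities decide from which side a blow-up sequence reaches a critical value, whatever the structure of the blow-up. When these quantities do not vanish, we deduce compactness on every surface and existence on every surface of positive genus. The same holds for the regular $SU(3)$ Toda system and, if the quantities have a common sign, for all Toda systems of finite or affine type. The proof rests on a holonomy formula for the mass.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\Sigma,g)$ be a closed connected Riemann surface of unit area, with Gaussian curvature $K$. The subject of this paper is the sinh-Gordon equation
\begin{equation}\label{SG}
-\Delta_gu=\rho_1\left(\frac{h_1e^u}{\int_{\Sigma}h_1e^udV_g}-1\right)-\rho_2\left(\frac{h_2e^{-u}}{\int_{\Sigma}h_2e^{-u}dV_g}-1\right),\qquad \int_\Sigma u\,dV_g=0,
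\end{equation}
with $\rho_1,\rho_2>0$. All weights $h$ will be smooth and non-negative, with zeros of vortex type: in a holomorphic coordinate centered at a zero, $h=|z|^{2\nu}\tilde h$ with $\nu\in\N=\{1,2,\dots\}$ and $\tilde h$ smooth and positive. This covers positive weights and singular sources of integer strength. We write $\Delta_g\log h$ for the smooth extension of this function across the zeros.

Equation \eqref{SG} describes statistical equilibria of point vortices of both signs \cite{JM,PL}. It is the Euler-Lagrange equation, on functions of zero average, of
\[
I_{\rho_1,\rho_2}(u)=\frac12\int_\Sigma|\nabla_gu|^2dV_g-\rho_1\log\int_\Sigma h_1e^udV_g-\rho_2\log\int_\Sigma h_2e^{-u}dV_g .
\]
For positive weights and $\rho_1,\rho_2\notin8\pi\N$, the set of solutions is compact \cite{JWYZ,JWY1,JWY2}, and it is non-empty in positive genus \cite{BJMR}. The parameters are called \emph{critical} when some $\rho_i$ belongs to $8\pi\N$. There compactness may fail, and solvability depends on $g$ and on the weights.

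For the mean field equation, which is the case $\rho_2=0$, the critical theory is classical. Ding, Jost, Li and Wang \cite{DJLW} found a minimizer at $\rho_1=8\pi$ when $\Delta_g\log h_1+8\pi-2K>0$. Chen and Lin \cite{CL1,CL2} then treated every value $8\pi k$. Their sharp estimates give the sign of $\rho_1^n-8\pi k$ along a blow-up sequence, so that one can pass to the limit from the other side. Integer singular sources were studied by Kuo and Lin \cite{KL}.

With two exponentials, the existence results we know at critical parameters concern the first critical value. Zhou \cite{Zhou} treated $\rho_1=8\pi$, $\rho_2\le8\pi$ with constant weights. Fei, Jevnikar and Moon \cite{FJM}, whose paper is our starting point, used a flow to treat $\rho_1=8\pi$, $\rho_2<8\pi$ with non-negative weights. Their hypothesis is a positivity condition on the first of the two functions
\begin{equation}\label{L12}
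L_1=\Delta_g\log h_1+\rho_1-\rho_2-2K,\qquad L_2=\Delta_g\log h_2+\rho_2-\rho_1-2K .
\end{equation}
The function $L_1$ also governs the crossing of $\rho_1=8\pi$ when $\rho_2\notin8\pi\N$, see \cite{JWY2}. At higher critical values a new difficulty appears. Many bubbles of both signs can collapse to one point, in clusters and in towers \cite{EW,GP}, and there is no single profile around which to expand. Our first result covers all critical parameters, including those at which both $\rho_1$ and $\rho_2$ are critical.

\begin{thm}\label{thm1}
Let $\rho_1,\rho_2>0$. For each $i$ with $\rho_i\in8\pi\N$, suppose that $L_i$ has no zeros on $\Sigma$. Then:
\begin{itemize}
\item[(i)] the set of solutions of \eqref{SG} is compact in $C^2(\Sigma)$;
\item[(ii)] if $\Sigma$ has positive genus, \eqref{SG} has a solution;
\item[(iii)] in any genus, if $\rho_1,\rho_2\le8\pi$ and $L_i>0$ whenever $\rho_i=8\pi$, then $I_{\rho_1,\rho_2}$ has a minimizer.
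\end{itemize}
\end{thm}

For example, in positive genus \eqref{SG} is solvable for \emph{every} pair with
$|\rho_1-\rho_2|>\max_i\|\Delta_g\log h_i-2K\|_{L^\infty}$.

Theorem \ref{thm1} follows from a counterpart of the Chen-Lin estimate. A \emph{blow-up sequence} is a sequence of solutions $u_n$ with $\|u_n\|_{L^\infty}\to\infty$ and parameters $\rho_i^n\to\rho_i>0$. Along a subsequence, $\rho_1^nh_1e^{u_n}/\int h_1e^{u_n}$ and $\rho_2^nh_2e^{-u_n}/\int h_2e^{-u_n}$ converge to measures $\mu_1$ and $\mu_2$. Let $S$ be the set of atoms of $\mu_1+\mu_2$, which is finite and non-empty.

\begin{thm}\label{thm2}
For every blow-up sequence and every $p\in S$ we have $\mu_1(\{p\})\ne\mu_2(\{p\})$. If $\mu_k$ has the larger atom at some point of $S$, then $\rho_k\in8\pi\N$ and, along a subsequence,
\[
\rho_k^n-\rho_k=\eps_n\Big(\sum_{p\in S}t_pL_k(p)+o(1)\Big),
\]
where $0<\eps_n\to0$, $t_p\ge0$ and $\sum_pt_p=1$.
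\end{thm}

The method also applies to the Toda systems
\begin{equation}\label{Toda}
-\Delta_gu_i=\sum_{j=1}^Na_{ij}m_j\left(\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}dV_g}-1\right),\qquad\int_\Sigma u_i\,dV_g=0,\qquad i=1,\dots,N,
\end{equation}
where $m_j>0$ and $A=(a_{ij})$ is an indecomposable Cartan matrix of finite or affine type. The critical values are now $m_i\in4\pi\N$, and we set
\begin{equation}\label{Li}
L_i=\Delta_g\log h_i+\sum_ja_{ij}m_j-2K .
\end{equation}
Taking $A=\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$, $m_i=\rho_i/2$ and $(u_1,u_2)=(u,-u)$ gives back \eqref{SG} and \eqref{L12}. We single out the following rank two situation:
\begin{equation}\label{R}\tag{R}
N=2,\text{ and either }\det A=0,\text{ or }A=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)\text{ and }h_1,h_2>0 .
\end{equation}
It consists of the sinh-Gordon equation, the Tzitz\'eica equation and the regular $SU(3)$ Toda system.

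\begin{thm}\label{thm3}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $L_1,\dots,L_N$ are all positive on $\Sigma$, or all negative on $\Sigma$;
\item[(b)] \eqref{R} is satisfied, and $L_i$ has no zeros for each $i$ with $m_i\in4\pi\N$.
\end{itemize}
Then the set of solutions of \eqref{Toda} is compact in $C^2(\Sigma)$, and it is non-empty if $\Sigma$ has positive genus. The Leray-Schauder degree equals the degree at the non-critical parameters obtained by slightly decreasing each critical $m_i$ with $L_i>0$ and slightly increasing each critical $m_i$ with $L_i<0$. If all $m_i\le4\pi$, and $L_i>0$ whenever $m_i=4\pi$, then the functional \eqref{J} has a minimizer in any genus.
\end{thm}

For $SU(3)$ with $\max m_i=4\pi$, the last statement is due to Jost, Lin and Wang \cite{JLW}; see also \cite{LiLi,SZ}. Luo, Sun and Wang \cite{LSW} treated $SU(N+1)$ with one parameter equal to $4\pi$ and the others smaller. Sharp estimates for $SU(3)$ are known for fully bubbling sequences \cite{LWZ} and in some further configurations \cite{WZ,WWZ}. The non-critical degree of the regular $SU(3)$ system was recently computed by Lee, Li, Wei, Yang and Zhang \cite{LLWYZ}, who cross the critical lines with specially chosen weights. Together with their formula, Theorem \ref{thm3} gives the degree on all critical lines and at their intersections, for all weights satisfying (b).

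\medskip

We now outline the proof. When all $L_i$ vanish, \eqref{Toda} is locally the flatness condition of a unitary connection. This is the classical zero curvature representation \cite{LS,JW}. In general the curvature is a combination of the $L_i$, so it stays bounded during blow-up. We transport a highest weight vector along the horizontal lines of a small square and compute the holonomy of the boundary. This expresses the mass in the square, modulo $4\pi\Z$, as an integral of the $L_j$ against non-negative densities, with a quadratic error (Proposition \ref{mass}). The Pohozaev identity provides a component for which these densities dominate every error (Proposition \ref{expansion}). Under \eqref{R} we then show that only one $L_j$ contributes (Proposition \ref{ranktwo}). No description of the tree of bubbles is needed.

Along the way we obtain the integrality of the local masses. In many cases this is known by other methods, see \cite{JWYZ,JWY1,LWYZ,CNY,Nie}. The solutions at nearby non-critical parameters come from the min-max scheme of \cite{BJMR}, which we adapt to our setting for completeness.

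\begin{remark}
Some hypothesis on $L_i$ is needed already for $N=1$. On the round sphere with $m_1=4\pi$, compactness fails for constant $h_1$, and existence fails for suitable $h_1$ \cite{KW}. On the sphere, apart from minimizers, our results give existence whenever the adjacent non-critical parameters described in Theorem \ref{thm3} are solvable. In the range treated in \cite{FJM,SZ,LSW}, those papers allow more general weights than ours, and \cite{FJM} requires the sign of $L_1$ only at certain points. We do not study the flows here.
\end{remark}

The paper is arranged as follows. Section 2 contains the formula for the mass. In Section 3 we apply it to blow-up sequences and prove Theorem \ref{thm2}. Theorems \ref{thm1} and \ref{thm3} are proved in Section 4.

\section{A formula for the mass}

Recall that $a_{ii}=2$ and that $a_{ij}$ is a non-positive integer for $i\neq j$. By \cite[Chapter 4]{Kac}, there are $d_i,c_i>0$ such that
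\begin{equation}\label{cartan}
(d_ia_{ij})\text{ is symmetric and positive semidefinite},\qquad\sum_ic_ia_{ij}\ge0\ \text{ for all }j .
\end{equation}

Let $u$ solve \eqref{Toda}. Around any point choose a small chart $z=x+\ii y$ centered there, with $g=e^{\varphi}|dz|^2$ and $\varphi(0)=0$. Put
\begin{equation}\label{defw}
\lambda_j=\frac{m_j}{\int_\Sigma h_je^{u_j}dV_g},\qquad w_j=\lambda_jh_je^{u_j+\varphi},\qquad\ell_j=e^\varphi L_j .
\end{equation}
Then, with integers $\nu_j\ge0$ and smooth functions $s_j$,
\begin{equation}\label{local}
w_j=|z|^{2\nu_j}e^{s_j},\qquad\Delta s_i=\ell_i-\sum_ja_{ij}w_j .
\end{equation}
In this section we consider any smooth solution of \eqref{local} near a square $Q=Q_r=[-r,r]^2$ with $r\le1$, and we fix an index $k$. Unless stated otherwise, constants depend only on $A$ and on upper bounds for $\|\ell_j\|_{L^\infty(Q)}$ and $\int_Qw_j$.

\subsection{The connection and preliminaries}

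\begin{lemma}\label{rep}
There are a complex inner product space $V=\bigoplus_{\beta\in\Z_{\ge0}^N}V_\beta$, with orthogonal finite-dimensional summands, and operators $X_1,\dots,X_N$ on $V$, with adjoints $X_j^*$, having the following properties. Let $T_j$ be multiplication by $\beta_j$ on $V_\beta$, and let $T=\sum_jT_j$.
\begin{itemize}
\item[(i)] $[T_i,X_j]=\delta_{ij}X_j$ and $[X_i^*,X_j]=\delta_{ij}H_j$, where $H_j=\delta_{jk}-\sum_la_{lj}T_l$.
\item[(ii)] The eigenspaces $\{T=0\}$ and $\{T=1\}$ are spanned by unit vectors $e_0$ and $e_1=X_ke_0$. Moreover $X_je_0=0$ for $j\ne k$, and $X_ke_1=0$.
\item[(iii)] $|X_jv|+|X_j^*v|\le C|(1+T)^{1/2}v|$ for all $v\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the Kac-Moody algebra whose simple roots and coroots satisfy $\alpha_i(H_j)=a_{ij}$. Let $V$ be its irreducible module with highest weight $\Lambda$, where $\Lambda(H_j)=\delta_{jk}$. Identify $\beta$ with $\sum\beta_j\alpha_j$, let $V_\beta$ be the space of weight $\Lambda-\beta$, and let $X_j$ be the lowering generators. This module is integrable. It has a positive definite Hermitian form for which the weight spaces are orthogonal and the $X_j^*$ are the raising generators \cite[Theorem 11.7]{Kac}. This gives (i) and (ii).

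Every weight satisfies $(\Lambda-\beta|\Lambda-\beta)\le(\Lambda|\Lambda)$ for the invariant form \cite[Proposition 11.4]{Kac}. Hence $(\beta|\beta)\le C\sum\beta_j$. The form is positive semidefinite on the span of the roots, so the Cauchy-Schwarz inequality gives $|H_j|\le C\sqrt{1+t}$ on $\{T\le t\}$.

Now decompose $V$ orthogonally into irreducible $\mathfrak{sl}_2$-modules for $X_j,X_j^*,H_j$, each spanned by weight vectors. If such a module meets $\{T=t\}$, its highest vector lies in $\{T\le t\}$, so its dimension is at most $C\sqrt{1+t}$. On it, the norms of $X_j$ and $X_j^*$ are at most the dimension. This proves (iii).
\end{proof}

Inner products are linear in the first variable. We complete $V$ with respect to the family of norms $|(1+T)^qv|$, $q\in\N$. All the operators above extend to the completion. Define
\[
\chi_j=-\int_{-r}^x\partial_ys_j\,dx,\qquad\phi_j=\tfrac12z^{\nu_j}e^{(s_j+\ii\chi_j)/2},\qquad b_j=\tfrac12(\partial_xs_j-\partial_y\chi_j),\qquad b_0=\tfrac12\int_{-r}^xw_k\,dx .
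\]
Direct differentiation gives
\begin{equation}\label{phi}
4|\phi_j|^2=w_j,\qquad(\partial_x+\ii\partial_y)\phi_j=b_j\phi_j,\qquad\partial_xb_j=\tfrac12\Delta s_j,\qquad\frac{\partial_x\phi_j}{\phi_j}=\partial_z\log w_j ,
\end{equation}
the last identity holding where $w_j>0$. With $\Phi=\sum_j\phi_jX_j$ and $\mathsf b=b_0+\sum_jb_jT_j$, we introduce the unitary connection
\[
\D_x=\partial_x+\Phi-\Phi^*,\qquad\D_y=\partial_y+\ii(\Phi+\Phi^*+\mathsf b).
\]

\begin{lemma}\label{curv}
The curvature is $F:=[\D_x,\D_y]=\frac{\ii}{2}\sum_j\ell_jT_j$.
\end{lemma}

\begin{proof}
Expanding the commutator, we find
\[
F=\ii(Z+Z^*)+\ii\,\partial_x\mathsf b+2\ii[\Phi,\Phi^*],\qquad Z=(\partial_x+\ii\partial_y)\Phi-[\mathsf b,\Phi].
\]
By \eqref{phi} and Lemma \ref{rep}(i), $Z=0$ and
\[
\partial_x\mathsf b=\tfrac12w_k+\tfrac12\sum_i\Delta s_i\,T_i,\qquad2[\Phi,\Phi^*]=-\tfrac12\sum_jw_jH_j=-\tfrac12w_k+\tfrac12\sum_{i,j}a_{ij}w_jT_i .
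\]
The claim now follows from \eqref{local}.
\end{proof}

Let $\psi$ be the solution of
\[
\D_x\psi=0\ \text{ in }Q,\qquad\psi(-r,y)=e_0,
\]
given by $\psi=\sum_q\psi^{(q)}$, where $\psi^{(0)}=e_0$ and $\psi^{(q+1)}=\int_{-r}^x(\Phi^*-\Phi)\psi^{(q)}dx$. The term $\psi^{(q)}$ takes values in $\{T\le q\}$. By Lemma \ref{rep}(iii), each of its derivatives is bounded by $C_1^q/\sqrt{q!}$, where $C_1$ depends on the solution and on the order of the derivative. Thus $\psi$ is smooth with values in the completed space, which justifies the computations below. In particular $|\psi|=1$.

Let $\Pi_l$ be the orthogonal projection onto $\{T\ge l\}$, and let $\widehat T=T-\Pi_1$. We set
\[
\xi=\D_y\psi,\qquad f_1=|\Pi_1\psi|,\qquad f_2=|\Pi_2\psi|,\qquad\tau_j=\langle T_j\psi,\psi\rangle\ge0,
\]
\[
\theta^2=\sum_j\int_Q\tau_j,\qquad\delta=\int_{\partial Q}\sqrt{w_k},\qquad\kappa=\delta+\int_Q|F\psi| .
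\]
The functions $f_2\le f_1$ are Lipschitz, and $\|f_1\|_{L^2(Q)}\le\theta$.

\begin{lemma}\label{est}
The following estimates hold:
\begin{gather}
|\nabla f_1|\le\sqrt{w_k}+|\xi|,\qquad|\nabla f_2|\le Cf_1\sum_{j\ne k}\sqrt{w_j}+|\xi|\quad\text{a.e. in }Q,\label{e1}\\
\int_{-r}^r\sup_x|\xi|\,dy\le\kappa,\qquad\int_Q|\xi|\le2r\kappa,\qquad f_1\le2\kappa\ \text{ on }\partial Q,\label{e2}\\
\int_{-r}^r\sup_x|\widehat T\psi|\,dy\le C\theta,\qquad\kappa\le\delta+Cr\theta,\qquad\theta\le Cr .\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
If $P$ is one of $\Pi_1,\Pi_2,\widehat T$, then
\[
\D_x(P\psi)=[\Phi-\Phi^*,P]\psi,\qquad\D_y(P\psi)=P\xi+\ii[\Phi+\Phi^*,P]\psi .
\]
Since the connection is unitary, the norms of these vectors bound the partial derivatives of $|P\psi|$. For $P=\Pi_1$ the commutators only connect $e_0$ with $e_1$, and they have norm $|\phi_k|$. For $P=\Pi_2$ they only connect $e_1$ with $\{T=2\}$, and $\phi_k$ does not occur because $X_ke_1=0$. This proves \eqref{e1}, and also $|\partial_xf_1|\le|\phi_k|$.

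Next, $\D_x\xi=F\psi$, and $\xi=\ii\phi_ke_1$ on the left side of $Q$. This gives the first two inequalities in \eqref{e2}. We have $f_1=0$ on the left side, hence $f_1\le\delta$ on the horizontal sides. Integrating along the bottom side and then up the right side gives $f_1\le\delta+\kappa$ there.

Finally, $\widehat T\psi=0$ on the left side, and $\D_x(\widehat T\psi)=-\Phi\Pi_1\psi-\Phi^*\Pi_2\psi$. By Lemma \ref{rep}(iii) and the Cauchy-Schwarz inequality,
\[
\int_{-r}^r\sup_x|\widehat T\psi|\,dy\le C\sum_j\int_Q\sqrt{w_j}\,\langle T\psi,\psi\rangle^{1/2}\le C\theta .
\]
Therefore $\theta^2\le\int_Q|T\psi|\le\int_Q(|\widehat T\psi|+f_1)\le Cr\theta$. As $|F\psi|\le C|T\psi|$, we obtain \eqref{e3}.
\end{proof}

\subsection{The holonomy of the boundary}

The next proposition is the main tool of the paper.

\begin{prop}\label{mass}
We have
\[
\dist\Big(\int_Qw_k-\sum_j\int_Q\ell_j\tau_j,\ 4\pi\Z\Big)\le C\kappa^2\le C(\delta^2+r^2\theta^2).
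\]
\end{prop}

\begin{proof}
We may assume $\kappa\le1/4$, since the left-hand side is at most $2\pi$. Let $\psi_0=\langle\psi,e_0\rangle$. On $\partial Q$ we have $|\psi_0|^2=1-f_1^2\ge1-4\kappa^2\ge 3/4$. On the horizontal sides $|\partial_x\psi_0|\le|\phi_k|f_1$, and so
\begin{equation}\label{corner}
\psi_0(r,\pm r)=1+O(\kappa^2).
\end{equation}
On the right side we use $\D_ye_0=\ii b_0e_0+\ii\phi_ke_1$ and $\psi_0e_0=\psi-\Pi_1\psi$ to get
\[
\overline{\psi_0}\,\partial_y\psi_0=\langle\xi,\psi_0e_0\rangle+\overline{\psi_0}\langle\psi,\D_ye_0\rangle=\langle\xi,\psi\rangle-\ii b_0|\psi_0|^2+O\big((|\xi|+|\phi_k|)f_1\big).
\]
We divide by $|\psi_0|^2$, integrate and use \eqref{e2}. The result is
\begin{equation}\label{right}
\int_{-r}^r\frac{\partial_y\psi_0}{\psi_0}(r,y)\,dy=\int_{-r}^r\langle\xi,\psi\rangle(r,y)\,dy-\frac\ii2\int_Qw_k+O(\kappa^2).
\end{equation}
Now $\langle\xi,\psi\rangle$ vanishes on the left side of $Q$, and by Lemma \ref{curv}
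\[
\partial_x\langle\xi,\psi\rangle=\langle F\psi,\psi\rangle=\frac\ii2\sum_j\ell_j\tau_j .
\]
So the first term on the right of \eqref{right} equals $\frac\ii2\sum_j\int_Q\ell_j\tau_j$. By \eqref{corner}, the left-hand side of \eqref{right} lies in $2\pi\ii\Z+O(\kappa^2)$. This completes the proof.
\end{proof}

To use this formula we need $\theta$ to be much larger than $\delta$. The following criterion will be applied at two different scales.

\begin{lemma}\label{lower}
Let $w^n$ be solutions of \eqref{local} on squares $Q^n$, with associated numbers $\theta_n$. Let $z_n\in\C$ and $l_n,\lambda_n>0$, and put $\tilde w_j^n(\zeta)=l_n^2w_j^n(z_n+l_n\zeta)$. Let $\Omega$ be either $\{0<|\zeta|<R\}$ or $\{|\zeta|>R\}$. Suppose there is $C_0$ such that, for each compact $E\subset\Omega$ and all $n\ge n(E)$, we have $z_n+l_nE\subset Q^n$ and
\begin{equation}\label{hyp}
\sum_j\tilde w_j^n\le\frac{C_0}{|\zeta|^2},\qquad|\nabla\log\tilde w_k^n|\le\frac{C_0}{|\zeta|},\qquad\tilde w_k^n\ge\frac{\lambda_n}{C_0|\zeta|^4}\qquad\text{on }E .
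\end{equation}
Then $\theta_n^2/(l_n^2\lambda_n)\to\infty$.
\end{lemma}

\begin{proof}
Here constants may depend on $C_0$. Fix $a>0$ such that $E=[-a,a]\times\{a\}\subset\Omega$, and take $n\ge n(E)$. The segment $I=z_n+l_nE$ has length $t=2al_n$. On $I$ we have $|\phi_j|\le C/t$ and, by \eqref{phi}, $|\partial_x\phi_k|\le C|\phi_k|/t$.

Let $\psi_1=\langle\psi,e_1\rangle$. The equation $\D_x\psi=0$ gives $\partial_x\psi_0=\overline{\phi_k}\psi_1$ and $\partial_x\psi_1=-\phi_k\psi_0+O(f_1/t)$. Since $|\psi_1|\le f_1$ and $|\psi_0|^2=1-f_1^2$, it follows that
\[
\partial_x(\psi_1\overline{\psi_0})=-\phi_k+O(f_1/t)\quad\text{on }I .
\]
Multiply by $\eta/\phi_k$, where $0\le\eta\le1$ vanishes at the ends of $I$, $\int_I\eta\ge t/2$ and $|\eta'|\le C/t$. An integration by parts gives $t^2\min_I|\phi_k|\le C\int_If_1$. Hence
\[
\int_If_1^2\,dx\ge c\,t^3\min_Iw_k^n\ge c\,\frac{l_n\lambda_n}{a}.
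\]
We integrate over the height of the segment, with $dy=l_n\,da$. By Fatou's lemma, $\liminf\theta_n^2/(l_n^2\lambda_n)\ge c\int da/a$, where $a$ ranges over all small or over all large positive numbers. In both cases the integral diverges.
\end{proof}

\section{Blow-up analysis}

\subsection{Behavior near a blow-up point}
Let $w^n$ be smooth solutions of \eqref{local} on a disc $B$ centered at $0$, with fixed $\nu_j$. We assume that, for some numbers $\lambda_j^n>0$,
\begin{equation}\label{bounds}
\|\ell_j^n\|_{L^\infty(B)}+\int_Bw_j^n+\int_B|s_j^n-\log\lambda_j^n|\le C .
\end{equation}
By Jensen's inequality the $\lambda_j^n$ are bounded. Passing to a subsequence, $\lambda_j^n\to\lambda_j^\infty\ge0$ and $w_j^n\rightharpoonup\mu_j$ as measures on $\overline B$. Let $S$ be the set of atoms of $\sum_j\mu_j$ in $B$.

\begin{prop}\label{locprop}
Up to a subsequence, the following hold.
\begin{itemize}
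\item[(1)] Each atom of $\sum_j\mu_j$ in $B$ has mass at least $\epsilon_0(A)>0$, and $s_j^n-\log\lambda_j^n$ converges in $C^1_{loc}(B\setminus S)$. We write $W_j=\lim w_j^n/\lambda_j^n$.
\item[(2)] If $0\in S$, then $\mu_j(\{0\})=4\pi M_j$ with $M_j\in\Z_{\ge0}$. Near $0$,
\[
W_i=|z|^{-2\gamma_i}e^{v_i},\qquad\gamma_i=\sum_ja_{ij}M_j-\nu_i,\qquad v_i\in C^1,
\]
and $\gamma_i\le0$ whenever $\lambda_i^\infty>0$.
\item[(3)] If $0\in S$, then $\gamma_k\ge2$ for some $k$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Proof of (1).} Let $U[\mu](z)=-\frac1{2\pi}\int_{\overline B}\log|z-z'|\,d\mu(z')$, and write
\begin{equation}\label{green}
s_i^n=\log\lambda_i^n+\sum_ja_{ij}U[w_j^n]+R_i^n .
\end{equation}
The functions $R_i^n$ are bounded in $L^1(B)$ and satisfy $\Delta R_i^n=\ell_i^n$, so we may assume that they converge in $C^1_{loc}(B)$. Suppose that $\sum_j\mu_j(\{q\})<\epsilon_0$, with $\epsilon_0$ small. By the Brezis-Merle inequality \cite{BrMe}, $\exp|\sum_ja_{ij}U[w_j^n]|$ is bounded in $L^4$ near $q$. Then so is $w_i^n$. Thus $q$ is not an atom, and \eqref{green} gives convergence in $C^1$ near $q$.

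\medskip
\textbf{Proof of (2).} On $B\setminus S$ the measure $\mu_k$ has the integrable density $\lambda_k^\infty W_k$. We apply Proposition \ref{mass} on a small square $Q_r$, use $\theta\le Cr$, and let $n\to\infty$. This gives
\[
\dist(\mu_k(Q_r),4\pi\Z)\le Cr^2+Cr\int_{\partial Q_r}\lambda_k^\infty W_k .
\]
By integrability, the right-hand side tends to zero along a sequence $r\to0$. Hence $\mu_k(\{0\})\in4\pi\Z$ for every $k$.

Passing to the limit in \eqref{green}, we obtain $W_i=|z|^{-2\gamma_i}e^{v_i}$, where $v_i-\sum_ja_{ij}U[\lambda_j^\infty W_j]$ is $C^1$ near $0$. By \cite{BrMe}, $e^{|v_i|}\in L^q$ near $0$ for every $q<\infty$. If $\lambda_i^\infty>0$, then $W_i$ is integrable, so H\"older's inequality gives $|z|^{-2\gamma_i}\in L^q$ near $0$ for all $q<1$. Thus the integer $\gamma_i$ is at most $1$. If $\gamma_i\le0$, then $W_i\in L^4$ near $0$, and $U[\lambda_i^\infty W_i]$ is $C^1$ there.

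It remains to show that $\mathcal J=\{i:\lambda_i^\infty>0,\ \gamma_i=1\}$ is empty. Suppose not. By \eqref{cartan} and the sign of the off-diagonal entries, $\sum_{i\in\mathcal J}c_ia_{ij}\ge0$ for $j\in\mathcal J$. The potential of a positive measure is bounded below, so $\sum_{i\in\mathcal J}c_iv_i\ge-C$ near $0$. Then $\sum_{i\in\mathcal J}W_i\ge c|z|^{-2}$, which contradicts integrability.

\medskip
\textbf{Proof of (3).} We derive the Pohozaev identity by symmetrization, as in \cite{OS}; see \cite{BaMa} for a similar use of the identity. Let $\eta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and let $Y(z)=\eta(z/t)z$. We insert \eqref{green} in $\sum_id_i\int\operatorname{div}(w_i^nY)=0$. Since $d_ia_{ij}$ is symmetric, we get
\begin{multline*}
\sum_id_i\int_B\big(\operatorname{div}Y+2\nu_i\eta(z/t)+Y\cdot\nabla R_i^n\big)w_i^n\\
=\frac1{4\pi}\sum_{i,j}d_ia_{ij}\iint_{B\times B}\frac{(Y(z)-Y(z'))\cdot(z-z')}{|z-z'|^2}\,w_i^n(z)w_j^n(z').
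\end{multline*}
The kernel on the right is bounded uniformly in $t$. It equals $1$ on $B_t\times B_t$, and it is $O(\sqrt t)$ if one of the points lies outside $B_{\sqrt t}$. Letting $n\to\infty$ and then $t\to0$, we find $2\sum_id_i(1+\nu_i)M_i=\sum_{i,j}d_ia_{ij}M_iM_j$. Equivalently,
\[
\sum_id_iM_i(\gamma_i-2-\nu_i)=0 .
\]
Since the $M_i$ are not all zero, $\gamma_k\ge2+\nu_k$ for some $k$.
\end{proof}

\subsection{Expansion of the total mass}
Let $u^n$ solve \eqref{Toda} with parameters $m^n\to m\in(0,\infty)^N$, and suppose $\|u^n\|_{L^\infty}\to\infty$. Green's representation formula gives
\begin{equation}\label{morrey}
\int_{B_t^g(q)}|\nabla_gu_j^n|\,dV_g\le Ct\qquad\text{for all }q\in\Sigma,\ t>0 .
\end{equation}
In particular $u^n$ is bounded in $L^1$, and \eqref{bounds} holds in each chart with the notation \eqref{defw}. Along a subsequence, $\lambda_j^nh_je^{u_j^n}dV_g\rightharpoonup\mu_j$. Let $S\subset\Sigma$ be the set of atoms of $\sum_j\mu_j$. By Proposition \ref{locprop}, $S$ is finite and $u^n$ converges in $C^1_{loc}(\Sigma\setminus S)$. Hence $S\ne\emptyset$.

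We call an index $k$ \emph{dominant} if $\gamma_k(p)\ge2$ for some $p\in S$. By Proposition \ref{locprop}(3), a dominant index exists. Below, $L_j$ is the function \eqref{Li} for the limit parameters.

\begin{prop}\label{expansion}
Let $k$ be dominant. Then $m_k\in4\pi\N$ and, along a subsequence,
\begin{equation}\label{exp}
m_k^n-m_k=\eps_n\Big(\sum_{p\in S}\sum_{j=1}^Nt_{p,j}L_j(p)+o(1)\Big),
\end{equation}
where $\eps_n\to0$, $\eps_n/\lambda_k^n\to+\infty$, $t_{p,j}\ge0$ and $\sum_{p,j}t_{p,j}=1$.
\end{prop}

\begin{proof}
By Proposition \ref{locprop}(2), $\lambda_k^n\to0$. Thus $\mu_k$ is supported in $S$, and $m_k\in4\pi\N$.

For small $r$, let $Q_r(p)$ be the square in the chart centered at $p\in S$. We apply the construction of Section 2 to $w^n$ on each of these squares, with the index $k$, and we set $\eps_n(r)=\sum_p\theta_{p,n}^2$. Take a point $p$ with $\gamma_k(p)\ge2$. By Proposition \ref{locprop}(2), \eqref{hyp} holds in a punctured neighborhood of $p$, with $z_n=0$, $l_n=1$ and $\lambda_n=\lambda_k^n$. So Lemma \ref{lower} gives $\eps_n(r)/\lambda_k^n\to\infty$ for each fixed $r$.

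On the other hand, the convergence away from $S$ gives
\[
\sum_p\delta_{p,n}^2+\Big|m_k^n-\sum_p\int_{Q_r(p)}w_k^n\Big|\le C_r\lambda_k^n .
\]
The limit densities $\lambda_j^\infty W_j$ are bounded near $S$. Hence $w_j^n\le C$ outside the squares for $n\ge n(r)$, with $C$ independent of $r$.

We now choose $r_n\to0$ so slowly that, on the squares $Q_{r_n}(p)$ and with $\eps_n=\eps_n(r_n)$,
\begin{equation}\label{diag}
\lambda_k^n+\sum_p\delta_{p,n}^2+\Big|m_k^n-\sum_p\int_{Q_{r_n}(p)}w_k^n\Big|=o(\eps_n),\qquad w_j^n\le C\ \text{ outside the squares}.
\end{equation}
By \eqref{e3} we then have
\begin{equation}\label{small}
\eps_n\le Cr_n^2\to0,\qquad\theta_{p,n}\le\sqrt{\eps_n},\qquad\kappa_{p,n}=o(\sqrt{\eps_n}).
\end{equation}
Summing Proposition \ref{mass} over $p\in S$, we obtain
\[
m_k^n-\sum_{p,j}\int_{Q_{r_n}(p)}\ell_j^n\tau_j\in4\pi\Z+o(\eps_n).
\]
The left-hand side tends to $m_k$, so the element of $4\pi\Z$ is $m_k$ for large $n$. Moreover $\ell_j^n=L_j(p)+o(1)$ uniformly on $Q_{r_n}(p)$. Passing to a subsequence, we get \eqref{exp} with $t_{p,j}=\lim\eps_n^{-1}\int_{Q_{r_n}(p)}\tau_j$.
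\end{proof}

\subsection{The rank two case}

\begin{prop}\label{ranktwo}
If \eqref{R} holds, then $t_{p,j}=0$ for all $p\in S$ and $j\ne k$.
\end{prop}

\begin{proof}
We relabel so that $k=1$. Fix $p\in S$ and write $r=r_n$, $Q=Q_{r_n}(p)$. We omit the index $n$ when possible. The operator $T_2$ vanishes on $\{T\le1\}$, so $T_2\le2\widehat T$. It is therefore enough to prove
\begin{equation}\label{goal}
\int_Q\langle\widehat T\psi,\psi\rangle=o(\eps_n).
\end{equation}

\medskip
\noindent\emph{Case (i): $\det A=0$.} Here $u_2=\frac12a_{21}u_1$, so $u_1$ and $u_2$ have opposite signs. We use the elementary inequality
\begin{equation}\label{gag}
\int_Q|ab|\le\Big(\int_{-r}^r\sup_x|a|\,dy\Big)\Big(\int_{-r}^r\sup_y|b|\,dx\Big).
\end{equation}
Since $\langle\widehat T\psi,\psi\rangle\le|\widehat T\psi|f_2$, this and Lemma \ref{est} give
\[
\int_Q\langle\widehat T\psi,\psi\rangle\le C\theta\Big(r\kappa+\int_Q|\partial_yf_2|\Big)\le C\theta\Big(r\kappa+\int_Q\sqrt{w_2}\,f_1\Big).
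\]
By \eqref{small}, it remains to show that $\int_Q\sqrt{w_2}f_1=o(\sqrt{\eps_n})$.

Let $t=\log(1/r)$ and $\eta=\min\{1,u_2^+/t\}$. Testing the equation for $u_2$ with $\eta$, we find
\[
t\int_\Sigma|\nabla_g\eta|^2dV_g=-\int_\Sigma\eta\,\Delta_gu_2\,dV_g\le C .
\]
Where $\eta>0$ we have $u_1<0$, hence $w_1\le C\lambda_1^n$. We apply \eqref{gag} with $a=b=\eta f_1$, and then \eqref{e1} and \eqref{e2}:
\[
\|\eta f_1\|_{L^2(Q)}\le4r\kappa+\int_Q|\nabla(\eta f_1)|\le C\Big(r\kappa+\frac{\theta}{\sqrt t}+r^2\sqrt{\lambda_1^n}\Big)=o(\sqrt{\eps_n}).
\]
Where $\eta<1$ we have $w_2\le Ce^t=C/r$. Therefore
\[
\int_Q\sqrt{w_2}\,f_1\le\Big(\int_Qw_2\Big)^{1/2}\|\eta f_1\|_{L^2(Q)}+\frac C{\sqrt r}\int_Qf_1\le o(\sqrt{\eps_n})+C\sqrt r\,\theta=o(\sqrt{\eps_n}).
\]
This proves \eqref{goal} in the first case.

\medskip
\noindent\emph{Case (ii): the regular $SU(3)$ system.} Now $V=\C^3$ and $\langle\widehat T\psi,\psi\rangle=f_2^2$. Suppose that \eqref{goal} fails along a subsequence.

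\medskip
\noindent\textbf{Step 1. Selection of a scale.} For $i=1,2$, let $g_i=(f_i-2\kappa)^+/\sqrt{\eps_n}$, extended by zero outside $Q$. By Lemma \ref{est} and \eqref{small}, these functions are Lipschitz on $\R^2$ and satisfy $0\le g_2\le g_1$, $\|g_1\|_{L^2}\le1$ and $\|g_2\|_{L^2}\ge c>0$. Moreover
\begin{equation}\label{gi}
|\nabla g_1|\le\sqrt{w_1/\eps_n}+E_n,\qquad|\nabla g_2|\le C\sqrt{w_2}\,g_1+E_n,
\end{equation}
where $E_n=\eps_n^{-1/2}(|\xi|+C\kappa\sqrt{w_2})\mathbf 1_Q$ tends to zero in $L^1$. In particular $\|\nabla g_2\|_{L^1}\le C$.

The trace inequality of Meyers and Ziemer \cite{MZ} states that
\[
\int_{\R^2}|v|\,d\mu\le C\sup_{z,l}\frac{\mu(B_l(z))}{l}\int_{\R^2}|\nabla v|
\]
for positive measures $\mu$ and compactly supported Lipschitz functions $v$. Taking $v=g_2$ and $d\mu=g_2\,dx\,dy$, we find discs with $\int_{B_{l_n}(z_n)}g_2\ge c\,l_n$. Since $g_2$ is supported in $Q$ and $\int g_2\le2r_n$, we have $l_n\to0$ and $z_n\to0$. Define
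\[
\tilde g_i^n(\zeta)=l_ng_i(z_n+l_n\zeta),\qquad\tilde w_j^n(\zeta)=l_n^2w_j^n(z_n+l_n\zeta).
\]
Along a subsequence $\tilde g_i^n\rightharpoonup\tilde g_i$ in $L^2(\R^2)$, with $\tilde g_1\ge\tilde g_2\ge0$ and $\int_{B_1}\tilde g_2\ge c$. Thus \emph{neither $\tilde g_1$ nor $\tilde g_2$ is constant}. Rescaling \eqref{gi} gives
\begin{equation}\label{gtilde}
|\nabla\tilde g_1^n|\le l_n\sqrt{\tilde w_1^n/\eps_n}+\tilde E_n,\qquad|\nabla\tilde g_2^n|\le C\sqrt{\tilde w_2^n}\,\tilde g_1^n+\tilde E_n,\qquad\|\tilde E_n\|_{L^1}\to0 .
\end{equation}

\medskip
\noindent\textbf{Step 2. The rescaled system.} The functions $\tilde w^n$ solve \eqref{local} on discs exhausting $\R^2$, with $\nu_j=0$ and $\tilde\ell_j^n\to0$. By \eqref{morrey},
\begin{equation}\label{morrey2}
\limsup_{n\to\infty}\int_{B_R}|\nabla\log\tilde w_j^n|\le CR\qquad\text{for all }R>0 .
\end{equation}
Let $\log\tilde\lambda_j^n$ be the average of $\log\tilde w_j^n$ over $B_1$. By Poincar\'e's inequality, \eqref{bounds} holds on every disc. Proposition \ref{locprop} gives a finite set $\tilde S$, limits $\tilde\lambda_j^n\to\tilde\lambda_j\ge0$, and limits $\tilde w_j^n/\tilde\lambda_j^n\to\tilde W_j>0$ in $C^1_{loc}(\R^2\setminus\tilde S)$.

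If $\tilde\lambda_2=0$, then \eqref{gtilde} shows that $\tilde g_2$ is constant. Hence $\tilde\lambda_2>0$. For compact $E\subset\R^2\setminus\tilde S$ it follows that $w_2^n\to\infty$ uniformly on $z_n+l_nE$. By \eqref{diag}, $z_n+l_nE\subset Q$ for large $n$.

\medskip
\noindent\textbf{Step 3. Conclusion.} We claim that \eqref{hyp} holds with $\lambda_n=\tilde\lambda_1^n$, either near a point of $\tilde S$, after a translation, or near infinity.

If $\tilde S\ne\emptyset$, we apply Proposition \ref{locprop} at one of its points. There $\gamma_2\le0$, because $\tilde\lambda_2>0$. Hence $\gamma_1\ge2$, and the claim follows.

If $\tilde S=\emptyset$ and $\tilde\lambda_1>0$, the limit is an entire solution of the $SU(3)$ Toda system with finite masses. By the classification in \cite{JW}, it comes from a rational normal curve, so both metrics $\tilde W_j|d\zeta|^2$ extend to smooth metrics on the sphere. Thus $\tilde W_j$ is comparable to $|\zeta|^{-4}$ and $|\nabla\log\tilde W_j|\le C/|\zeta|$ near infinity. The claim follows again.

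If $\tilde S=\emptyset$ and $\tilde\lambda_1=0$, then $-\Delta\log\tilde W_2=2\tilde\lambda_2\tilde W_2$ with finite mass. By \cite{ChenLi}, $\tilde W_2=a(1+b|\zeta-\zeta_0|^2)^{-2}$ for some $a,b>0$. The function $2\log\tilde W_1+\log\tilde W_2$ is harmonic, hence constant by \eqref{morrey2}. So $\tilde W_1$ is a multiple of $1+b|\zeta-\zeta_0|^2$. As $\tilde w_1^n\to0$ locally uniformly, the claim holds near infinity.

Lemma \ref{lower} now gives $l_n^2\tilde\lambda_1^n=o(\theta^2)=o(\eps_n)$. By \eqref{gtilde}, $\nabla\tilde g_1^n\to0$ in $L^1_{loc}(\R^2\setminus\tilde S)$. Thus $\tilde g_1$ is constant, contradicting Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For the sinh-Gordon matrix, $\gamma_1=2(M_1-M_2)-\nu_1$ and $\gamma_2=2(M_2-M_1)-\nu_2$. At each $p\in S$ one of these numbers is at least $2$, and the corresponding index has the strictly larger mass at $p$. So the masses differ, and the index of the larger one is dominant. The theorem follows from Propositions \ref{expansion} and \ref{ranktwo}, with $\rho_i=2m_i$.
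\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}

\subsection{Solutions at nearby parameters}
Let $\mathcal H$ be the space of maps $u=Av$, where $v\in H^1(\Sigma,\R^N)$ has zero average. By \eqref{cartan}, the formula $\|u\|^2=\sum_{i,j}d_ia_{ij}\int_\Sigma\nabla_gv_i\cdot\nabla_gv_j\,dV_g$ defines a Hilbert norm on $\mathcal H$, equivalent to the $H^1$ norm. The solutions of \eqref{Toda} are the critical points on $\mathcal H$ of
\begin{equation}\label{J}
J_m(u)=\frac12\|u\|^2-\sum_jd_jm_j\log\int_\Sigma h_je^{u_j}dV_g .
\end{equation}
For the sinh-Gordon matrix, with $d_1=d_2=1$, we have $J_m=\frac12I_{\rho_1,\rho_2}$.

The next proposition follows the scheme of \cite{BJMR}. We express the linking through moments, as in \cite{BM}.

\begin{prop}\label{dense}
If all $m_j<4\pi$, then $J_m$ has a minimizer. If $\Sigma$ has positive genus, then \eqref{Toda} is solvable for a dense set of $m\in(0,\infty)^N$.
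\end{prop}

\begin{proof}
Let $4\pi k_j<m_j<4\pi(k_j+1)$ with $k_j\in\Z_{\ge0}$, and fix $\vartheta_j\in(\frac1{k_j+1},\frac{4\pi}{m_j})$. Note that $k_j\vartheta_j<1$. We write $d(x,y)=\dist_g(x,y)$ and $P_j=h_je^{u_j}/\int_\Sigma h_je^{u_j}dV_g$.

\medskip
\noindent\textbf{Step 1. A lower bound.} We claim that, for each $\sigma>0$, $J_m$ is bounded below on the set where
\begin{equation}\label{spread}
\int_{B_\sigma^g(x)}P_j\,dV_g\le\vartheta_j\qquad\text{for all }x\in\Sigma\text{ and all }j .
\end{equation}
Let $G(x,y)=-\frac1{2\pi}\log d(x,y)+O(1)$ be the Green function of $-\Delta_g$. Put $v_j^*=m_j\int G(\cdot,y)P_j(y)$ and $u^*=Av^*$. Then $\sum_jd_jm_j\int P_ju_j$ is the inner product of $u$ and $u^*$. Also $\log\int h_je^{u_j}\le\int P_j(u_j-\log P_j)+C$. Since $G\ge-C$ and $a_{ij}\le0$ for $i\ne j$, we get
\begin{align*}
J_m(u)&\ge\sum_jd_jm_j\int P_j\log P_j-\frac12\|u^*\|^2-C\\
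&\ge\sum_jd_jm_j\Big(\int P_j\log^+P_j-m_j\iint G(x,y)P_j(x)P_j(y)\Big)-C .
\end{align*}
For $0<\alpha<2$, Young's inequality gives $\alpha P_j(y)\log\frac1{d(x,y)}\le P_j(y)\log^+P_j(y)+d(x,y)^{-\alpha}$. We multiply by $P_j(x)$ and integrate over $\{d(x,y)<\sigma\}$. By \eqref{spread},
\[
\iint G(x,y)P_j(x)P_j(y)\le\frac{\vartheta_j}{2\pi\alpha}\int P_j\log^+P_j+C_{\alpha,\sigma}.
\]
The claim follows by taking $\alpha$ close to $2$.

If all $m_j<4\pi$, then \eqref{spread} always holds. Thus $J_{tm}$ is bounded below for some $t>1$. So $J_m$ is coercive and has a minimizer. From now on we assume that some $k_j$ is positive and that $\Sigma$ has positive genus.

\medskip
\noindent\textbf{Step 2. Moments.} Choose disjoint parallel copies $\Gamma_1,\dots,\Gamma_N$ of a non-separating simple closed curve, avoiding the zeros of the weights. There is a smooth map $\Theta:\Sigma\to S^1\subset\C$ which restricts to a homeomorphism on each $\Gamma_j$. For a probability measure $\mu$, set
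\[
\mathcal M_j(\mu)=\Big(\int\Theta^q\,d\mu\Big)_{q=1}^{k_j}\in\C^{k_j}.
\]
If $\mathcal M_j(\mu)=0$, then $\int|\sum_{q=0}^{k_j}\Theta(y)^q\Theta(x)^{-q}|^2d\mu(y)=k_j+1$ for every $x$. The integrand equals $(k_j+1)^2$ at $y=x$. Hence we can fix $\sigma>0$ such that
\begin{equation}\label{fejer}
\mathcal M_j(\mu)=0\quad\Longrightarrow\quad\mu(B_\sigma^g(x))\le\vartheta_j\ \text{ for all }x .
\end{equation}
By Step 1, $J_m$ is bounded below on $\mathcal Z=\{u\in\mathcal H:\mathcal M_j(P_j\,dV_g)=0\text{ for all }j\}$.

We also use Carath\'eodory's theorem on trigonometric moments \cite[Section 4.1]{GS}. For $k_j\ge1$, it says that $\mathcal M_j$ maps the probability measures on $\Gamma_j$ supported in at most $k_j$ points homeomorphically onto the boundary of a convex body $\mathcal C_j\subset\C^{k_j}$, which contains $0$ in its interior. Let $\mathcal C$ be the product of these bodies.

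\medskip
\noindent\textbf{Step 3. Test functions.} Fix a large $\Lambda$. For $\zeta\in\mathcal C$ write $\zeta_j=t_j\mathcal M_j(\omega_j)$, where $t_j\in[0,1]$ and $\omega_j$ is a measure as above. Put $\Lambda_j=t_j\Lambda$ and
\[
v_j(x)=\frac12\log\int\Big(\frac{1+\Lambda_j^2}{1+\Lambda_j^2d(x,y)^2}\Big)^2d\omega_j(y).
\]
If $k_j=0$, we set $\Lambda_j=0$ and $v_j=0$. Then $u_\zeta=A(v-\int_\Sigma v\,dV_g)$ is a continuous map from $\mathcal C$ to $\mathcal H$. If $D_j$ denotes the distance to the support of $\omega_j$, we have
\[
-C\le v_j\le2\log^+(1/D_j),\qquad|\nabla_gv_j|\le\min\{\Lambda_j,2/D_j\}.
\]
Since the curves are disjoint, the averages of the $v_j$ and the integrals $\int|\nabla_gv_i||\nabla_gv_j|$ with $i\ne j$ are bounded. Moreover $\int|\nabla_gv_j|^2\le8\pi k_j\log(1+\Lambda_j)+C$. The $j$-th component $u_j$ of $u_\zeta$ satisfies $u_j\le2v_j+C$ on $\Sigma$, and $u_j\ge2v_j-C$ near $\Gamma_j$. Hence $\int h_je^{u_j}\ge c(1+\Lambda_j)^2$, and
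\[
J_m(u_\zeta)\le-2\sum_jd_j(m_j-4\pi k_j)\log(1+\Lambda_j)+C .
\]
At every point of $\partial\mathcal C$ we have $\Lambda_j=\Lambda$ for some $j$. So $\sup_{\partial\mathcal C}J_m(u_\zeta)\to-\infty$ as $\Lambda\to\infty$.

For such an index $j$, the mass of $P_j$ in $\{D_j\ge\sigma\}$ is $O(\Lambda^{-2})$. Thus, for large $\Lambda$, every convex combination of $P_j\,dV_g$ and $\omega_j$ gives mass greater than $\vartheta_j$ to some ball of radius $\sigma$. By \eqref{fejer}, its moment is not zero. Consequently, on $\partial\mathcal C$ the map $\zeta\mapsto(\mathcal M_j(P_j\,dV_g))_j$ is homotopic to the identity through maps without zeros. By the Brouwer degree, every continuous map $\mathcal C\to\mathcal H$ which agrees with $u_\zeta$ on $\partial\mathcal C$ meets $\mathcal Z$.

Therefore, for large $\Lambda$, the min-max level of $J_{tm}$ over these maps lies strictly above the boundary values, uniformly for $t$ near $1$. Since $J_{tm}/t$ is non-increasing in $t$, Struwe's monotonicity argument \cite{Struwe,DJLW2} gives a bounded Palais-Smale sequence for almost every such $t$. It has a convergent subsequence, because $u\mapsto e^{u}$ is compact from $H^1$ to $L^2$. So \eqref{Toda} is solvable at $tm$ for almost every $t$ near $1$.
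\end{proof}

\subsection{Convergence to a solution at the critical parameters}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal I=\{i:m_i\in4\pi\N\}$. For $i\in\mathcal I$ let $\epsilon_i\in\{\pm1\}$ be the sign of $L_i$, and define
\[
\mathcal O_a=\big\{m':\ |m'-m|<a,\ \ \epsilon_i(m_i'-m_i)\le0\text{ for all }i\in\mathcal I\big\}.
\]
We claim that, for small $a>0$, the solutions with parameters in $\mathcal O_a$ are uniformly bounded. Otherwise there is a blow-up sequence with $m^n\in\mathcal O_{1/n}$. Let $k$ be a dominant index. By Proposition \ref{expansion}, $k\in\mathcal I$ and \eqref{exp} holds. The sum in \eqref{exp} is non-zero and has the sign $\epsilon_k$. This is immediate under (a), and it follows from Proposition \ref{ranktwo} under (b). Thus $\epsilon_k(m_k^n-m_k)>0$ for large $n$, a contradiction.

By elliptic estimates, these solutions are bounded in $C^3(\Sigma)$. This proves compactness. The statement on the degree follows from homotopy invariance in the convex set $\mathcal O_a$.

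The point $m$ lies in the closure of the interior of $\mathcal O_a$. If the genus is positive, Proposition \ref{dense} gives solutions with parameters $m^n\in\mathcal O_a$ tending to $m$. A subsequence converges in $C^2(\Sigma)$ to a solution at $m$.

Finally, suppose that all $m_i\le4\pi$ and that $\epsilon_i=1$ for $i\in\mathcal I$. Let $t_n\uparrow1$, and let $u^n$ minimize $J_{t_nm}$. Since $t_nm\in\mathcal O_a$ for large $n$, a subsequence converges in $C^2(\Sigma)$ to some $u$. For every $u'\in\mathcal H$,
\[
J_m(u)=\lim_{n\to\infty}J_{t_nm}(u^n)\le\lim_{n\to\infty}J_{t_nm}(u')=J_m(u').
\]
So $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm3}(b) with $A=\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$ and $m_i=\rho_i/2$.
\end{proof}

\end{document}
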